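# The Lieb–Thirring conjecture in dimension two holds asymptotically as γ → 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension two, the optimal Lieb–Thirring constant $L_\gamma$ and the one-particle constant $L^{(1)}_\gamma$ both diverge as $\gamma\to0$. Lieb and Thirring's conjecture says that they are equal for small $\gamma$. Until now their ratio was only known to lie between $1$ and $e+o(1)$. We prove that the ratio tends to $1$, and moreover that the difference tends to $0$.

## 1. Introduction

For $0\le V\in L^{1+\gamma}(\mathbb R^2)$, let $-E_1\le -E_2\le\dots<0$ be the negative eigenvalues of $-\Delta-V$. Let $L_\gamma$ and $L_\gamma^{(1)}$ be the best constants in

$$\sum_jE_j^\gamma\le L_\gamma\int V^{1+\gamma},\qquad E_1^\gamma\le L_\gamma^{(1)}\int V^{1+\gamma}.$$

The Lieb–Thirring conjecture [LT] predicts $L_\gamma=L^{(1)}_\gamma$ for $0<\gamma\le1$. See [F] for a survey.

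**Previous results.** The one-dimensional conjecture is now settled [HLT, RS, O], as is the case $\gamma\ge3/2$ in every dimension [LW]. In dimension two, $L_\gamma>L_\gamma^{(1)}$ for $\gamma>1$ [FGL], and $L_\gamma$ is unknown for all $0<\gamma<3/2$.

The best results for small $\gamma$ are in Baur's paper [B]. With $\gamma_E$ denoting Euler's constant, he proves

$$L^{(1)}_\gamma=\frac1{4\pi e}\Big(\frac1\gamma+\log\frac1\gamma+1-2\gamma_E+o(1)\Big).$$

Combining this with Lieb's upper bound [L], he obtains

$$\frac{1+o(1)}{4\pi e\gamma}\le L_\gamma\le\frac{1+o(1)}{4\pi\gamma}.$$

He states that closing this gap of a factor $e$ is an open problem.

**New results.** We close the gap, and we also show that the next two terms are the conjectured ones.

**Theorem 1.** As $\gamma\to0$,

$$L_\gamma=\frac1{4\pi e}\Big(\frac1\gamma+\log\frac1\gamma+1-2\gamma_E\Big)+O(\gamma^{1/250}),\qquad 0\le L_\gamma-L_\gamma^{(1)}=O(\gamma^{1/250}).$$

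The leading term already follows from an explicit bound.

**Theorem 2.** For every $\gamma>0$,

$$L_\gamma\le\frac1{4\pi e\gamma}\cdot\frac{(1+\gamma)^{2+2\gamma}\,\Gamma(1+\gamma)^2\,(\log2)^\gamma}{\gamma^{2\gamma}}.$$

The exponent $1/250$ has not been optimised. We do not prove exact equality $L_\gamma=L_\gamma^{(1)}$ for any fixed $\gamma$.

**Method.** We use the idea of Laptev and Schimmer [LS], which goes back to [HLT, HLW]. One divides the resolvent kernel by its diagonal value. If the quotient of these normalised kernels at two energies is positive definite, then the partial eigenvalue sums of the normalised Birman–Schwinger operator are monotone in the energy.

In the plane the diagonal value is infinite. We regularise the kernel on a scale depending on $V(x)$, in a way that preserves this positivity. The error is controlled by splitting a square root of the Birman–Schwinger operator, in the spirit of [C, HKRV]. This gives Theorem 2.

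For Theorem 1 we keep the remainder in the monotonicity. It forces a nearly extremal potential to split into clusters of mass about $4\pi\gamma$. On each cluster we bound the remainder from below by the logarithmic Hardy–Littlewood–Sobolev inequality [CL, Be]. We use it in this form: every bounded, compactly supported probability density $\varphi$ on $\mathbb R^2$ satisfies

$$\iint\log|x-y|^2\,\varphi(x)\varphi(y)\,dx\,dy\ge-\int\varphi\log(\pi e\varphi)\,dx.\tag{1}$$

Throughout, $C$ and $c$ denote positive absolute constants, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## 2. The resolvent kernel

The kernel of $(E-\Delta)^{-1}$ is $(4\pi)^{-1}G(E|x-y|^2)$, where

$$G(u)=2K_0(\sqrt u)=\int_0^\infty e^{-t-u/4t}\,\frac{dt}t .$$

The function $-uG'(u)=\sqrt u\,K_1(\sqrt u)$ decreases from $1$ to $0$. Hence, as a function of $\log u$, $G$ is convex, decreasing and $1$-Lipschitz. Put $b=4e^{-2\gamma_E}$. Since $G(u)+\log u\to\log b$ as $u\to0$, and $G$ decays rapidly at infinity,

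$$\log(b/u)\le G(u)\le\log_+(b/u)+C,\qquad G(u)\le C/u.\tag{2}$$

Let $\Psi(u)=-uG'(u)/G(u)$. Then $\Psi\le1/G$.

**Lemma 3.** (a) There is a function $n>0$ such that

$$\Psi(u)=\int_0^\infty(1-e^{-uq})\,n(q)\,\frac{dq}q,\qquad n(q)=\frac{1+O(1/\log q)}{\log^2q}\quad(q\to\infty).$$

In particular, $\Psi$ is increasing.

(b) For $\gamma>0$, $\ \sup_{u>0}\gamma u^\gamma G(u)\le e^{-1}4^\gamma\,\Gamma(1+\gamma)^2$.

*Proof.* (a) Put $\mathcal M=J_0^2+Y_0^2$. The order-zero case of the Grosswald–Ismail formula [G, I] is

$$\frac{K_1(\sqrt u)}{\sqrt u\,K_0(\sqrt u)}=\frac4{\pi^2}\int_0^\infty\frac{dz}{z(u+z^2)\mathcal M(z)}.$$

Multiply by $u/2$ and insert $u/(u+z^2)=\int_0^\infty(1-e^{-uq})z^2e^{-z^2q}dq$. This gives the representation, with

$$n(q)=\int_0^\infty\frac{e^{-v}\,dv}{\pi^2\mathcal M(\sqrt{v/q})}.$$

As $z\to0$ we have $\pi^2\mathcal M(z)=\log^2(z^2)+O(|\log z|)$. Also $1/\mathcal M(z)\le C(1+z)$ for all $z>0$. For $q^{-1/2}\le v\le q^{1/2}$ the integrand is therefore

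$$e^{-v}(\log q)^{-2}\Big(1+O\Big(\frac{1+|\log v|}{\log q}\Big)\Big).$$

The remaining $v$ contribute $O(q^{-1/2})$.

(b) Let $g(w)=G(e^w)$, fix $w_0$, and put $\lambda=-g'(w_0)/g(w_0)>0$. By convexity, $g(w)\ge g(w_0)(1-\lambda(w-w_0))_+$. Hence

$$4^\gamma\Gamma(\gamma)^2=\int_{\mathbb R}e^{\gamma w}g(w)\,dw\ge e^{\gamma w_0}g(w_0)\,\frac{\lambda e^{\gamma/\lambda}}{\gamma^2}\ge\frac e\gamma\,e^{\gamma w_0}g(w_0).\qquad\blacksquare$$

## 3. A regularised Birman–Schwinger operator

Let $X\subset\mathbb R^2$ be bounded and measurable, and let $\mu$ be a finite measure on $X$. Let $s:X\to(0,\infty)$ be measurable, bounded, and bounded away from zero. Define

$$D(x,y)=|x-y|^2+\frac{s(x)+s(y)}2,\qquad k_t(x,y)=e^{-D(x,y)/t}.$$

The kernel $k_t$ is positive semidefinite, because

$$k_t(x,y)=\int_{\mathbb R^2}\xi_z(x)\xi_z(y)\,dz,\qquad\xi_z(x)=\frac2{\sqrt{\pi t}}\,e^{-2|x-z|^2/t-s(x)/2t}.\tag{3}$$

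We identify kernels with operators on $L^2(\mu)$ and set

$$B_E(x,y)=\gamma\,G(ED(x,y))=\gamma\int_0^\infty e^{-Et/4}k_t(x,y)\,\frac{dt}t.\tag{4}$$

By (3), $k_t$ and $B_E$ are nonnegative trace class operators. Their traces against bounded multiplication operators are given by integrating over the diagonal. By (4), $E\mapsto B_E$ is $C^1$ in trace norm. Put

$$P_E=\mathbf 1_{(1,\infty)}(B_E),\qquad B_E^+=P_EB_E,\qquad B_E^-=B_E-B_E^+.$$

We often omit the subscript $E$. The projection $P$ has finite rank and a bounded real kernel. Moreover,

$$0\le P\le B^+\le B,\qquad 0\le B^-\le1-P.\tag{5}$$

The first chain also holds almost everywhere for the diagonal values of the kernels.

To prove upper bounds we may replace $V$ by $V\mathbf 1_{\{1/N\le V\le N,\ |x|\le N\}}$. Indeed, each eigenvalue converges as $N\to\infty$, by the min–max principle. So we assume that $X=\{V>0\}$ is bounded, and that $V$ is bounded and bounded away from zero on $X$.

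**Lemma 4.** Let $0<\theta<1$ and $a=4\theta^2/\log2$. Suppose that

$$sV\le a,\qquad d\mu=\frac{V\,dx}{4\pi\gamma(1-\theta)^2}.$$

Then $\#\{j:E_j>E\}\le\operatorname{Tr}P_E$ for all $E>0$.

*Proof.* For a bounded function $\chi=\chi_t(x)$, define $S_\chi:L^2(X,dx)\to L^2(\mathbb R_+\times\mathbb R^2)$ by

$$(S_\chi\phi)(t)=e^{-t(E-\Delta)/2}\big(\chi_t\sqrt V\phi\big).$$

Then $S_1^*S_1=\sqrt V(E-\Delta)^{-1}\sqrt V$. By the Birman–Schwinger principle, $\#\{j:E_j>E\}$ is the number of singular values of $S_1$ that exceed $1$.

Take $\chi_t=e^{-s/8t}$. The heat semigroup is contractive, and

$$\int_0^\infty(1-\chi_t)^2\,dt=\frac{s\log2}4.$$

Thus $\|S_1-S_\chi\|\le\theta$. So the eigenvalue count is at most the number of singular values of $S_\chi$ that exceed $1-\theta$.

The kernel of $S_\chi^*S_\chi$ is $(4\pi)^{-1}\sqrt{V(x)}\,G(ED(x,y))\sqrt{V(y)}$. Hence $(1-\theta)^{-2}S_\chi^*S_\chi$ is unitarily equivalent to $B_E$. ∎

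## 4. Monotonicity with remainder

For a bounded symmetric kernel $k$, put

$$\begin{aligned}Q_E[k]&=\iint P(x,y)B(x,y)\big(k(x,x)-k(x,y)\big)\,d\mu\,d\mu\\&=\int k(x,x)B^+(x,x)\,d\mu-\iint PBk\,d\mu\,d\mu.\end{aligned}$$

Products of kernels under an integral sign are always pointwise. Also put

$$d_t(x,y)=\tfrac12k_t(x,x)+\tfrac12k_t(y,y)-k_t(x,y)\in[0,1].$$

**Lemma 5.** (a) $Q_E[\mathbf 1_Yk_t\mathbf 1_Y]\ge0$ for every measurable $Y\subset X$.

(b) Let $0<\delta<1$, and let $N_\delta(E)$ be the number of eigenvalues of $B_E$ in $(1-\delta,1]$. Then

$$\iint P(x,y)^2\,d_t(x,y)\,d\mu\,d\mu\le\delta^{-1}Q_E[k_t]+N_\delta(E).$$

*Proof.* Let $(\phi_j)$ be a real orthonormal eigenbasis of $B$, with eigenvalues $\lambda_j$. For a bounded real function $\xi$,

$$Q_E[\xi\otimes\xi]=\operatorname{Tr}PB\xi^2-\operatorname{Tr}P\xi B\xi=\sum_{\lambda_j>1\ge\lambda_l}(\lambda_j-\lambda_l)\langle\phi_j,\xi\phi_l\rangle^2.$$

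The terms with both eigenvalues above $1$ cancel by antisymmetry. Taking $\xi=\mathbf 1_Y\xi_z$ and integrating in $z$ proves (a).

In the same way, the left side of (b) equals

$$\int\sum_{\lambda_j>1\ge\lambda_l}\langle\phi_j,\xi_z\phi_l\rangle^2\,dz.$$

The terms with $\lambda_l\le1-\delta$ contribute at most $\delta^{-1}Q_E[k_t]$. Each other index $l$ contributes at most $\int\|\xi_z\phi_l\|^2dz\le1$. ∎

The next proposition is the differential form of the monotonicity argument of [LS].

**Proposition 6.** Let $f$ be positive, nondecreasing and locally Lipschitz on $(0,\infty)$. Assume that for each $x$ the function $g_x(E)=f(E)B_E(x,x)$ is first nondecreasing and then nonincreasing. Then

$$\int_0^\infty\operatorname{Tr}P_E\,df(E)+R_1+R_2\le\int_X\sup_Eg_x(E)\,d\mu(x),$$

with the nonnegative remainders

$$R_1=\int_0^\infty\frac{f(E)}E\int_0^\infty Q_E[k_t]\,n\Big(\frac1{Et}\Big)\frac{dt}t\,dE,$$

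$$R_2=\int_0^\infty\!\int_X\frac{B_E^-(x,x)}{B_E(x,x)}\,(g_x'(E))_+\,d\mu\,dE.$$

*Proof.* The function $E\mapsto\operatorname{Tr}(B_E-1)_+$ is locally Lipschitz. We have $\operatorname{Tr}(B_{E'}-1)_+\ge\operatorname{Tr}P_E(B_{E'}-1)$, with equality at $E'=E$. So its derivative, wherever it exists, is $\operatorname{Tr}P_EB_E'$. By Lemma 3(a),

$$\begin{aligned}-E\operatorname{Tr}P_EB_E'&=\iint PB\,\Psi(ED)\,d\mu\,d\mu\\&=\int B^+(x,x)\Psi(Es(x))\,d\mu+\int_0^\infty Q_E[k_t]\,n\Big(\frac1{Et}\Big)\frac{dt}t.\end{aligned}$$

Therefore $\Phi(E)=f(E)\operatorname{Tr}(B_E-1)_+$ satisfies, almost everywhere,

$$\Phi'=-f'\operatorname{Tr}P+\int\frac{B^+(x,x)}{B(x,x)}\,g_x'\,d\mu-\frac fE\int_0^\infty Q_E[k_t]\,n\Big(\frac1{Et}\Big)\frac{dt}t.$$

The middle term is at most $\int\big(1-B^-(x,x)/B(x,x)\big)(g_x')_+\,d\mu$.

Integrate over $[E_-,E_+]$, and use $\Phi(E_+)\ge0$ together with

$$\Phi(E_-)\le\int g_x(E_-)\,d\mu,\qquad g_x(E_-)+\int_{E_-}^\infty(g_x')_+\,dE\le\sup g_x.$$

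Finally let $E_-\to0$ and $E_+\to\infty$. ∎

## 5. Proof of Theorem 2, and an endpoint inequality

Take $s=a/V$ in Lemma 4 and $f(E)=E^\gamma$. Then $Eg_x'/g_x=\gamma-\Psi(Es(x))$ is decreasing, so Proposition 6 applies. With Lemma 3(b) we obtain

$$\sum_jE_j^\gamma\le\frac{4^\gamma\Gamma(1+\gamma)^2}e\int s^{-\gamma}d\mu=\frac{\Gamma(1+\gamma)^2(\log2)^\gamma}{4\pi e\gamma\,(1-\theta)^2\,\theta^{2\gamma}}\int V^{1+\gamma}.$$

Choosing $\theta=\gamma/(1+\gamma)$ proves Theorem 2. ∎

The same argument gives a translation-invariant counterpart of the logarithmic inequality of [KVW].

**Corollary 7.** Let $M>0$, $0<\theta<1$ and $a=4\theta^2/\log2$. For bounded, compactly supported $V\ge0$,

$$\sum_j\frac1{G\big(a\min\{E_j/M,1\}\big)}\le\frac1{4\pi(1-\theta)^2}\int V\Big(1+\frac{\log_+(V/M)}{G(a)}\Big)dx.$$

*Proof.* Take $s=a/\max\{V,M\}$ and $f(E)=1/G(a\min\{E/M,1\})$. Since $\Psi$ is increasing, $g_x$ is nondecreasing for $E\le M$. It is decreasing for $E\ge M$. By the Lipschitz bound on $G$, its maximum is at most $\gamma\big(1+\log_+(V/M)/G(a)\big)$. Apply Lemma 4 and Proposition 6. ∎

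## 6. Proof of Theorem 1

Let $\gamma$ be small, and put

$$\ell=\log\frac1\gamma,\qquad L^*=\frac1{4\pi e\gamma}\Big(\frac{eb}{4\gamma}\Big)^\gamma=\frac1{4\pi e}\Big(\frac1\gamma+\ell+1-2\gamma_E+O(\gamma\ell^2)\Big).$$

The lower bound is due to Baur [B], and we recall it. Take $V=4\pi\gamma\varphi$ with $\varphi=\pi^{-1}(1+|x|^2)^{-2}$. For this density, $\iint\log|x-y|^2\varphi(x)\varphi(y)=1$. Testing the Birman–Schwinger operator on $\sqrt\varphi$ and using (2) gives $E_1\ge be^{-1-1/\gamma}$. Since $\int V^{1+\gamma}=\pi(4\gamma)^{1+\gamma}/(1+2\gamma)$,

$$L_\gamma\ge L^{(1)}_\gamma\ge(1-C\gamma^2)L^*.$$

Set

$$h=\gamma^{1/10},\qquad\eta=h^{1/8},\qquad\alpha=\eta^{1/3}=\gamma^{1/240}.$$

It remains to prove

$$L_\gamma\le(1+C\gamma\ell\alpha)L^*.\tag{6}$$

### Step 1. Reduction to a lower bound on the remainder

Use Lemma 4 with $\theta=\gamma^2$ and $s=a/V$. Let $\rho=d\mu/dx$. Then $\varkappa=\rho s$ is a constant of order $\gamma^3$. Put

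$$\Lambda=\log\frac1{\pi e\varkappa}=3\ell+O(1),\qquad w(x)=\frac1e\Big(\frac b{s(x)}\Big)^\gamma,\qquad A=\int w\,d\mu.$$

Then

$$e^{-\gamma\Lambda}A=e^{-1}(\pi eb)^\gamma\int\rho^{1+\gamma}dx=(1+O(\gamma^2))\,L^*\int V^{1+\gamma}dx.\tag{7}$$

From now on we use $f=E^\gamma$ as the energy variable. Since $4^\gamma\Gamma(1+\gamma)^2=b^\gamma(1+O(\gamma^2))$, Proposition 6 gives

$$\int\operatorname{Tr}P\,df+R_1+R_2\le(1+C\gamma^2)A.\tag{8}$$

Recall that $\sum_jE_j^\gamma\le\int\operatorname{Tr}P\,df$. If this integral is at most $(1-\gamma\Lambda)A$, then (7) gives the required bound for this $V$. We may therefore assume

$$\int\operatorname{Tr}P\,df\ge(1-\gamma\Lambda)A.\tag{9}$$

Under this assumption we shall prove

$$R_1+R_2\ge\gamma(\Lambda-C\ell\alpha)A.\tag{10}$$

Together with (7) and (8), this proves (6).

Introduce the variables

$$r(x)=\gamma\log\frac b{Es(x)}=1+\log\frac{w(x)}f,\qquad\tau=\gamma\log\frac1{Et}.$$

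By (2), $r(x)\le B(x,x)\le r(x)_++C\gamma$. By Lemma 3(a),

$$R_1=\int df\int Q_E[k_t]\,\omega(dt),\qquad\omega(dt)=\frac{1+O(\gamma/\tau)}{\tau^2}\,\gamma\,\frac{dt}t\quad\text{for }\tau\ge h,\tag{11}$$

where $\omega$ is a positive measure on $(0,\infty)$. Note that $\gamma\,dt/t=|d\tau|$.

Next, $g_x'\,dE=B(x,x)\big(1-\Psi(Es(x))/\gamma\big)\,df$. Using $\Psi\le1/G$ and (2), we get

$$R_2\ge\int df\int_{\{r(x)\ge1\}}\Big(1-\frac1{r(x)}\Big)B^-(x,x)\,d\mu.\tag{12}$$

### Step 2. The projection $P$ has short range

Call $x$ *active* at energy $f$ if $2h\le r(x)\le\ell$. We have $|df|=w(x)e^{1-r}|dr|$ and $B(x,x)=\gamma G(be^{-r/\gamma})$. By (2), the ranges $r>\ell$, $0\le r<2h$ and $r<0$ contribute to $\int B(x,x)\,df$ at most $C\gamma\ell\, w(x)$, $Ch^2w(x)$ and $C\gamma^2w(x)$, respectively. Hence (5) gives

$$\int df\int_{\{x\text{ inactive}\}}P(x,x)\,d\mu\le Ch^2A.\tag{13}$$

By (8) and (9), $R_1\le C\gamma\ell A$. Let $\delta=\sqrt\gamma$. Proposition 6 for the measure $\mu/(1-\delta)$ gives

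$$\int(\operatorname{Tr}P+N_\delta)\,df\le\frac{1+C\gamma^2}{1-\delta}\,A.$$

So (9) implies $\int N_\delta\,df\le C\sqrt\gamma\,A$. Since $\omega(\{\tau\ge h\})\le C/h$, Lemma 5(b) yields

$$\int df\iint P(x,y)^2\int_{\{\tau\ge h\}}d_t(x,y)\,\omega(dt)\,d\mu\,d\mu\le Ch^{-1}\sqrt\gamma\,A.\tag{14}$$

Because $\frac12e^{-1/4}-e^{-2}>\frac14$,

$$d_t(x,y)\ge\tfrac14\quad\text{if}\quad4s(x)\le t\le D(x,y)/2.\tag{15}$$

Define

$$\sigma(x,y)=\gamma\log\frac{D(x,y)}{\min\{s(x),s(y)\}}\ge0.$$

Let $x$ and $y$ be active, say with $s(x)\le s(y)$. In the variable $\tau$, the interval in (15) meets $[h,\ell]$ in a set of length at least $\min\{\sigma,h\}-C\gamma$. So the innermost integral in (14) is at least $c\ell^{-2}(\min\{\sigma,h\}-C\gamma)$. Since $\iint P^2\,d\mu\,d\mu=\operatorname{Tr}P$, we conclude that

$$\int df\iint_{\{x,y\text{ active}\}}P(x,y)^2\big(\min\{\sigma,h\}+\gamma\big)\,d\mu\,d\mu\le C\ell^2h^{-1}\sqrt\gamma\,A\le Ch^3A.\tag{16}$$

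### Step 3. Partition into blocks

Choose $\zeta$ uniformly in $[0,1)$ and put $t_k=e^{(k+\zeta)h/\gamma}$ for $k\in\mathbb Z$. Cut each set $\{t_{k-1}\le s<t_k\}$ by a uniformly shifted grid of squares of area $t_{k+1}$. Call the resulting pieces *blocks*.

Two points lie in different sets $\{t_{k-1}\le s<t_k\}$ with probability at most $(\sigma+\gamma\log2)/h$. If they lie in the same one, the grid separates them with probability at most

$$\frac{2|x-y|}{\sqrt{t_{k+1}}}\le2e^{(\sigma-h)/2\gamma}.$$

This is at most $C\gamma/h$ when $\sigma\le h/2$. In all cases, the probability of lying in different blocks is at most $C(\min\{\sigma,h\}+\gamma)/h$.

By (13) and (16), we can therefore fix a partition into blocks $\Omega_i$ such that

$$\sum_i\int o_i\,df\le Ch^2A,\qquad o_i=o_i(f)=\|\mathbf 1_{\Omega_i}P\mathbf 1_{X\setminus\Omega_i}\|_2^2.\tag{17}$$

We discard null blocks, which leaves finitely many. Let $T_i$ be the area of the square defining $\Omega_i$. For $x,y\in\Omega_i$,

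$$e^{-2h/\gamma}T_i\le s(x)\le e^{-h/\gamma}T_i,\qquad e^{-2h/\gamma}T_i\le D(x,y)\le3T_i.\tag{18}$$

Put

$$m_i=\mu(\Omega_i),\qquad w_i=\inf_{\Omega_i}w,\qquad r_i=1+\log(w_i/f).$$

Then $w_i\le w\le e^hw_i$ on $\Omega_i$, so $\sum_im_iw_i=(1+O(h))A$. By (18), the kernel $B$ oscillates by at most $Ch$ on $\Omega_i\times\Omega_i$, and there

$$r_i-Ch\le B(x,y)\le(r_i)_++Ch.\tag{19}$$

The upper bound in (19) holds for all $x\in\Omega_i$ and $y\in X$, since $D(x,y)\ge s(x)/2$.

We also need to control the mass near a block. Set

$$M_i=\int_X\sup_{x\in\Omega_i}k_{T_i}(x,y)\,d\mu(y).$$

For fixed $y$, summing over the squares of each grid gives

$$\sum_iw_i\sup_{x\in\Omega_i}k_{T_i}(x,y)\le Cw(y)\sum_k\Big(\frac{s(y)}{t_k}\Big)^\gamma e^{-s(y)/2t_k}\le\frac{Cw(y)}h.$$

Here the terms with $t_k\ge s(y)$ are bounded by a geometric series of ratio $e^{-h}$, and the other terms have bounded sum. Thus $\sum_iw_iM_i\le CA/h$. By (17) and Cauchy–Schwarz,

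$$\sum_i\int_0^{w_i}\sqrt{o_iM_i}\,df\le C\sqrt h\,A=C\eta^4A.\tag{20}$$

### Step 4. Most blocks have mass about one and carry one state

Let

$$e_i=m_i^{-1/2}\mathbf 1_{\Omega_i},\qquad\Pi_i=\mathbf 1_{\Omega_i}-|e_i\rangle\langle e_i|,\qquad p_i=\langle e_i,Pe_i\rangle.$$

The oscillation bound and (5) give

$$\|\Pi_iP\|_2^2=\operatorname{Tr}\Pi_iP\le\operatorname{Tr}\Pi_iB\le Chm_i.\tag{21}$$

Decomposing $Pe_i$ orthogonally, we have

$$p_i=p_i^2+\|\Pi_iPe_i\|^2+\|\mathbf 1_{X\setminus\Omega_i}Pe_i\|^2.$$

Hence $p_i(1-p_i)\le Chm_i+o_i$.

Define $J_i=\{f\in(0,3w_i]:p_i\ge1-\eta^4\}$, and recall that $h=\eta^8$. For $f\le3w_i$,

$$\operatorname{Tr}\mathbf 1_{\Omega_i}P\le p_i+Chm_i\le\mathbf 1_{J_i}(f)+\eta^{-4}(Chm_i+o_i).$$

For $f>3w_i$, every point of $\Omega_i$ is inactive. So (9), (13) and (17) imply

$$\sum_i|J_i|\ge(1-C\eta^4)\sum_im_iw_i.\tag{22}$$

We now bound each $J_i$ from above. If $m_i>4$, then $|J_i|\le\frac34m_iw_i$. If $m_i\le4$ and $f\in J_i$, then

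$$1-\eta^4\le p_i\le\langle e_i,Be_i\rangle\le m_i\big((r_i)_++Ch\big).$$

This forces $r_i\ge(1-\eta^4)/m_i-Ch$. Therefore

$$J_i\subset\big(0,\,m_iw_i(\beta(m_i)+C\eta^4)\big],\qquad\beta(m)=\frac{e^{1-1/m}}m.\tag{23}$$

The function $\beta$ satisfies $\beta(m)\le1-c(m-1)^2$ on $(0,4]$.

In particular, $|J_i|\le(1+C\eta^4)m_iw_i$ for every $i$. By (22), the blocks with $|J_i|<(1-\eta^2)m_iw_i$ have $\sum m_iw_i\le C\eta^2A$. For every other block, (23) gives

$$|m_i-1|\le C\eta,\qquad|(0,w_i]\setminus J_i|\le C\eta w_i.$$

Call $(i,f)$ a *good pair* if $i$ is one of these other blocks and

$$f\in J_i\cap(0,w_i],\qquad\sqrt{o_iM_i}\le\eta.$$

Good pairs have $r_i\ge1$. Using (20), we obtain

$$\sum_i\big|\{f:(i,f)\text{ is good}\}\big|\ge(1-C\eta)A.\tag{24}$$

### Step 5. The remainder on good pairs

Let $\nu_i=m_i^{-1}\mu|_{\Omega_i}$, and put

$$v_i(t)=\iint d_t\,d\nu_i\,d\nu_i,\qquad I_i=[e^{-3h/\gamma}T_i,\,T_i].$$

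Let $(i,f)$ be good and $t\in I_i$. From (5), (21) and the definition of $M_i$,

$$\begin{gathered}\|\mathbf 1_{\Omega_i}P\mathbf 1_{\Omega_i}-|e_i\rangle\langle e_i|\|_2\le1-p_i+2\|\Pi_iP\|_2\le C\eta,\\ \operatorname{Tr}\mathbf 1_{\Omega_i}B^-\le1-p_i+\operatorname{Tr}\Pi_iB\le C\eta,\\ \|\mathbf 1_{\Omega_i}P\mathbf 1_{X\setminus\Omega_i}\|_2\,\|\mathbf 1_{\Omega_i}k_t\mathbf 1_{X\setminus\Omega_i}\|_2\le\sqrt{o_im_iM_i}\le C\eta.\end{gathered}\tag{25}$$

Also $\tau=r_i+O(h)$ for $t\in I_i$.

*The term $R_1$.* Fix $f$ and $t$. Let $U$ be any union of blocks for which $(i,f)$ is good and $t\in I_i$. By Lemma 5(a),

$$\begin{aligned}Q_E[k_t]&\ge Q_E[k_t]-Q_E[\mathbf 1_{X\setminus U}k_t\mathbf 1_{X\setminus U}]\\&\ge\sum_{\Omega_i\subset U}\Big(\int_{\Omega_i}k_t(x,x)B^+(x,x)-\iint_{\Omega_i\times\Omega_i}PBk_t-2\iint_{\Omega_i\times(X\setminus\Omega_i)}|P|Bk_t\Big),\end{aligned}$$

where all integrals are with respect to $\mu$. By (19) and (25):

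- the first integral is at least $r_i\int_{\Omega_i}k_t(x,x)-C\eta$;
- the second is at most $r_im_i^{-1}\iint_{\Omega_i\times\Omega_i}k_t+Cr_i\eta$;
- the third is at most $Cr_i\eta$.

Since $|m_i-1|\le C\eta$, the $i$-th summand is at least $r_i(v_i(t)-C_0\eta)$ for an absolute constant $C_0$. Keeping only the blocks for which this number is positive, we get

$$Q_E[k_t]\ge\sum_{i:\ (i,f)\text{ good},\ t\in I_i}r_i\,(v_i(t)-C_0\eta)_+.\tag{26}$$

*The term $R_2$.* Since $B^-=(1-P)B(1-P)$, formula (4) gives

$$\operatorname{Tr}\mathbf 1_{\Omega_i}B^-\ge\operatorname{Tr}\Pi_iB^-=\gamma\int_0^\infty e^{-Et/4}\operatorname{Tr}\big[\Pi_i(1-P)k_t(1-P)\Pi_i\big]\frac{dt}t.$$

The trace under the integral is nonnegative for every $t$. For a good pair and $t\in I_i$, it is also at least

$$\operatorname{Tr}\Pi_ik_t-2\,|\operatorname{Tr}\Pi_iPk_t\Pi_i|\ge m_iv_i(t)-C\eta.$$

For the last inequality, insert $\mathbf 1_{\Omega_i}+\mathbf 1_{X\setminus\Omega_i}$ between $P$ and $k_t$, and use (21) and (25). On $I_i$ we have $\tau\ge1/2$, so $e^{-Et/4}\ge1-\gamma$. After enlarging $C_0$,

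$$\operatorname{Tr}\mathbf 1_{\Omega_i}B^-\ge\gamma(1-\gamma)\Lambda_i,\qquad\Lambda_i:=\int_{I_i}(v_i(t)-C_0\eta)_+\frac{dt}t.\tag{27}$$

Insert (26) in (11), and (27) in (12). The resulting weights $1/r_i$ and $1-1/r_i$ add up to one. Hence

$$R_1+R_2\ge\gamma(1-Ch)\sum_i\Lambda_i\,\big|\{f:(i,f)\text{ is good}\}\big|.\tag{28}$$

### Step 6. A truncated logarithmic HLS inequality

We claim that every block with $|m_i-1|\le C\eta$ satisfies

$$\Lambda_i\ge\Lambda-C\ell\alpha.\tag{29}$$

Choose $s_0$ with $\nu_i(s<s_0)\le\alpha\le\nu_i(s\le s_0)$, and put $s_1=s_0\exp(5\Lambda/\alpha^2)$. We have $5\Lambda/\alpha^2+\log(1/\eta)=o(h/\gamma)$. So (18) shows that

$$I'=[\eta s_0,\,s_1/\eta]\subset I_i.$$

*Case 1: every $x\in\Omega_i$ satisfies $\nu_i\{y:D(x,y)>s_1\}\ge\alpha$.* By (15), $v_i\ge\alpha^2/4$ on $[4s_0,s_1/2]$. Since $\eta=\alpha^3$, for small $\gamma$ we get

$$\Lambda_i\ge\Big(\frac{\alpha^2}4-C_0\alpha^3\Big)\Big(\frac{5\Lambda}{\alpha^2}-\log8\Big)\ge\Lambda.$$

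*Case 2: some $x_0\in\Omega_i$ satisfies $\nu_i\{y:D(x_0,y)>s_1\}<\alpha$.* Set

$$\Omega'=\{y\in\Omega_i:s(y)\ge s_0,\ D(x_0,y)\le s_1\}.$$

Then $\nu_i(\Omega')\ge1-2\alpha$, and $s_0\le D\le4s_1$ on $\Omega'\times\Omega'$. Let $\nu'$ be the normalised restriction of $\mu$ to $\Omega'$, and put $\tilde v(t)=\iint d_t\,d\nu'\,d\nu'$. Since $d_t\ge0$, we have $v_i\ge(1-4\alpha)\tilde v$.

The density $\varphi$ of $\nu'$ satisfies $\varphi s=\varkappa/\mu(\Omega')$ on $\Omega'$. Frullani's integral and (1) therefore give

$$\begin{aligned}\int_0^\infty\tilde v(t)\,\frac{dt}t&=\iint\log\frac{D(x,y)}{\sqrt{s(x)s(y)}}\,d\nu'\,d\nu'\\&\ge-\int\log(\pi e\varphi s)\,d\nu'=\Lambda+\log\mu(\Omega')\ge\Lambda-C\alpha.\end{aligned}$$

Moreover $\tilde v(t)\le\min\{e^{-s_0/t},4s_1/t\}$. So the part of this integral outside $I'$ is at most $C\eta$. Consequently

$$\Lambda_i\ge\int_{I'}(v_i-C_0\eta)\frac{dt}t\ge(1-4\alpha)(\Lambda-C\alpha)-C_0\eta\Big(\frac{5\Lambda}{\alpha^2}+2\log\frac1\eta\Big)\ge\Lambda-C\ell\alpha.$$

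This proves (29).

Combining (24), (28) and (29) gives (10), and hence (6). Since $L^*\le C/\gamma$ and $\ell\alpha=O(\gamma^{1/250})$, both $L_\gamma$ and $L_\gamma^{(1)}$ equal $L^*+O(\gamma^{1/250})$. Theorem 1 follows. ∎
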